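\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\clc}{{\mathcal C}}
\newcommand{\cle}{{\mathcal E}}
\newcommand{\clf}{{\mathcal F}}
\newcommand{\clh}{{\mathcal H}}
\newcommand{\clj}{{\mathcal J}}
\newcommand{\clk}{{\mathcal K}}
\newcommand{\cly}{{\mathcal Y}}
\newcommand{\clz}{{\mathcal Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\clw}{{\mathcal W}^{\veps}}
\newcommand{\mm}{{\mathsf m}}
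\newcommand{\nn}{{\mathsf n}}
\numberwithin{equation}{section}

\title[Small Noise Filtering]{Large Deviations in Small Noise Filtering with General Signals, Correlated Noise and Irregular Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace asymptotics, large deviation principle, nonlinear filtering, minimum energy estimate, correlated noise, discontinuous sensor, Brownian copolymer}
\subjclass[2010]{60F10, 60G35, 93E11}

\begin{document}
\begin{abstract}
We consider nonlinear filtering problems in which the signal and observation noises vanish at the same rate. Reddy, Budhiraja and Apte proved a large deviation principle for a Laplace functional of the filter when the signal is a Lipschitz diffusion, independent of the observation noise, and the sensor has two bounded derivatives. We show that this principle, with the same Mortensen-type rate function, holds for every such independent signal that satisfies a large deviation principle and for every continuous sensor, with no growth condition. It holds jointly in time and in the test function, and it extends to correlated noise. We then go beyond continuity. For a nondegenerate scalar diffusion, a large deviation principle persists for every sensor with one-sided limits, but the rate function acquires a correction given by the free energy of a random copolymer. A single discontinuity of the second kind can destroy the large deviation principle. Proofs rely on local changes of measure and on a decoupling estimate for the sign of Brownian motion.
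\end{abstract}
\maketitle

\section{Introduction}
In this work we ask to what extent the large deviations of a small noise nonlinear filter are governed by Mortensen's least squares problem. Our starting point is the model
\begin{equation}\label{eq:model}
\begin{aligned}
dX^\veps(t)&=b(X^\veps(t))dt+\veps\sigma(X^\veps(t))dW(t),\quad X^\veps(0)=x_0,\\
Y^\veps(t)&=\int_0^t h(X^\veps(s))ds+\veps B(t),\quad 0\le t\le T.
\end{aligned}
\end{equation}
Here the signal $X^\veps$ is $d$-dimensional, and $W$ and $B$ are independent Brownian motions in $\RR^k$ and $\RR^m$. We call $h$ the sensor. Put $\cly^\veps_t\doteq\sigma\{Y^\veps(s):s\le t\}$ and, for a bounded continuous function $\phi$ of the signal path,
\begin{equation}\label{eq:V}
V^\veps[\phi]\doteq-\veps^2\log\EE\big[e^{-\phi(X^\veps)/\veps^2}\,\big|\,\cly^\veps_T\big].
\end{equation}
Reddy, Budhiraja and Apte \cite[Theorem 2.1]{RBA} assume that $b,\sigma,h$ are Lipschitz, that $\sigma$ is bounded, and that $h$ is $C^2$ with bounded first and second derivatives. They prove that $V^\veps[\phi]$ satisfies a large deviation principle (LDP) with speed $\veps^{-2}$. Their rate function can be written as
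\begin{equation}\label{eq:Iphi}
\begin{aligned}
I^\phi(z)&\doteq\inf\big\{\mm^y[0]:\ \mm^y[\phi]-\mm^y[0]=z\big\},\\
\mm^y[\phi]&\doteq\inf_\eta\Big[\phi(\eta)+J(\eta)+\frac12\int_0^T\|\dot y(s)-h(\eta(s))\|^2ds\Big],
\end{aligned}
\end{equation}
where $y$ ranges over paths of finite energy and $J$ is the rate function of the signal.

Formula \eqref{eq:Iphi} involves neither the dynamics of the signal nor any derivative of $h$, so one may hope that the hypotheses on these can be removed. We prove the following.
\begin{enumerate}[(i)]
\item The LDP with rate function \eqref{eq:Iphi} holds for \emph{every} signal, independent of $B$, that satisfies an LDP in a Polish space, and for \emph{every} continuous sensor. Among exponentially tight signals, the LDP for the signal is also necessary (Corollary \ref{cor:general}).
\item The LDP holds at the level of processes, in a topology that is uniform in time and over bounded equicontinuous families of test functions. The noises may be correlated, and the coefficients may depend on the past of the signal and of the observation (Theorem \ref{thm:main}). This covers correlated diffusions with locally Lipschitz coefficients, and elliptic ones with merely continuous coefficients (Corollary \ref{cor:diff}).
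\item For a nondegenerate scalar diffusion, an LDP holds for every sensor with one-sided limits, for instance for a quantizer. For bounded sensors with finitely many jumps we identify the rate function (Theorem \ref{thm:jump}). In general it differs from \eqref{eq:Iphi}.
\item The extension to all bounded Borel sensors is false. There is a bounded sensor, smooth except at one point, for which $V^\veps[\phi]$ satisfies no LDP with speed $\veps^{-2}$ (Theorem \ref{thm:fail}).
\end{enumerate}
We do not treat discontinuous sensors of a multidimensional signal, or observation noise whose intensity depends on the signal.\\

\noindent{\bf Notation.} We write $\clc_p$ for $C([0,T]:\RR^p)$ with the supremum norm $\|\cdot\|_*$, and $\|\cdot\|_2$ for the norm of $L^2=L^2[0,T]$, whatever the dimension of the values. Put $\cle_t(y)\doteq\frac12\int_0^t\|\dot y\|^2ds$, and let $\clh$ be the set of absolutely continuous paths with $y(0)=0$ and $\cle_T(y)<\infty$. The law of $\veps$ times a standard Brownian motion, in any dimension, is $\clw$. Open balls are denoted by $\BB(z,r)$, and product spaces carry the maximum metric. Rate functions have compact sub-level sets, and the speed is $\veps^{-2}$ unless stated otherwise. We refer to \cite{DZ} for the standard theorems of the subject.

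Throughout, $\veps\to0$ along an arbitrary fixed sequence in $(0,1)$. Nothing is lost, since a family satisfies an LDP if it does so along every sequence. With this convention an LDP in a Polish space implies exponential tightness \cite[Exercise 4.1.10]{DZ}. Estimates that contain $\veps$ are asserted for all sufficiently small $\veps$, the other parameters being fixed.\\

\noindent{\bf Relation with existing work.} The variational problem in \eqref{eq:Iphi} is due to Mortensen \cite{Mor}. Its role as the small noise limit of the filter was established by Hijab \cite{Hij}, Heunis \cite{Heu}, and James and Baras \cite{JB}. Constrained dynamics have been considered more recently in \cite{CMMZ}. These works concern the limit itself. Probabilities of deviations from it were studied in \cite{RBA}, which is the closest work to ours and, as far as we know, contains the best earlier result on this question. The proof there integrates by parts in the likelihood, which requires a smooth sensor and a semimartingale signal. Other scalings, in which one of the two noises is of order one, are treated in \cite{Doss, BC, PZ}.

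Van Zuijlen \cite{vZ} characterizes when a joint LDP passes to conditional laws that depend continuously on the conditioning variable. Such continuity is not available here: with correlated noise it can fail, as shown by Crisan, Diehl, Friz and Oberhauser \cite{CDFO}. Our substitute is exponential continuity in the sense of Azencott \cite{Aze}. Lemmas \ref{lem:int} and \ref{lem:transfer} are variants of arguments from \cite{Aze} and from Garcia \cite{Gar1, Gar2}. The unconditional LDP in Corollary \ref{cor:joint}, and the use of a feedback in its lower bound, are of a familiar type \cite{FW, CF}. Our contribution concerns the conditional law.

The partition function that arises at a jump of the sensor is that of the Brownian copolymer of Bolthausen and den Hollander \cite{BdH}. The existence of its free energy is proved by Caravenna and Giacomin \cite{CG}. The inequality \eqref{eq:loc} below is the known localization of the symmetric copolymer \cite{Sin, BdH}, and comparing free and pinned endpoints at a polynomial cost is standard in that subject. We need, in addition, the joint large deviations of the free energy and the noise, and we give self-contained proofs.\\

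\noindent{\bf Proof idea.} If an event has superexponentially small probability, then by Doob's inequality its conditional probability is superexponentially small at all times, outside a superexponentially small set of observations. Such events can therefore be discarded \emph{before} conditioning. After discarding them, the log-likelihood is nearly constant on small balls, and the conditional probability of a ball under the reference measure is given by Schilder's theorem. This leads to Lemma \ref{lem:key}.

At a jump of the sensor the log-likelihood is not nearly constant on any ball. A candidate signal can cross the jump on the time scale $\veps^2$, at a bounded cost, and so fit the observation noise. We record the resulting gain in an additional path-valued statistic of the observation, and show that the filter is exponentially continuous in the enlarged statistic.\\

\noindent{\bf Organization.} Section \ref{sec:main} states the results. Section \ref{sec:prelim} introduces negligible events and the reference measures. The key lemma is stated in Section \ref{sec:key} and proved in Section \ref{sec:pfkey}. Theorem \ref{thm:main} and its consequences are derived in Section \ref{sec:pfmain}. Sections \ref{sec:jump} and \ref{sec:fail} treat discontinuous sensors.

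\section{Setting and Main Results}\label{sec:main}
\subsection{Continuous coefficients}
Let $E_0$ be a Polish space and $E\doteq E_0\times\clc_d\times\clc_m$, with points $\xi=(\theta,x,y)$. A vector or matrix valued Borel map $f$ on $[0,T]\times E$ is \emph{admissible} if $f(t,\xi)$ depends on $(x,y)$ only through their restrictions to $[0,t]$, and $\xi\mapsto f(\cdot,\xi)$ is a continuous map from $E$ to $L^2$.

For each $\veps$ we are given a filtered probability space satisfying the usual conditions. It carries an $\{\clf_t\}$-Brownian motion $(W,B)$ in $\RR^{k+m}$, an $\clf_0$-measurable $E_0$-valued variable $\Theta^\veps$, and continuous adapted processes such that
\begin{equation}\label{eq:sde}
\begin{aligned}
X^\veps(t)&=x_0(\Theta^\veps)+\int_0^tb\,ds+\veps\int_0^t\sigma\,dW+\veps\int_0^t\bar\sigma\,dB,\\
Y^\veps(t)&=\int_0^th\,ds+\veps B(t).
\end{aligned}
\end{equation}
The coefficients are evaluated at $(s,\Xi^\veps)$, where $\Xi^\veps\doteq(\Theta^\veps,X^\veps,Y^\veps)$. We do not assume uniqueness for \eqref{eq:sde}. For $\xi=(\theta,x,y)$ let $\mathcal U(\xi)$ be the set of pairs $(u,v)$ of $L^2$ functions with
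\begin{equation}\label{eq:skel}
x(t)=x_0(\theta)+\int_0^t(b+\sigma u+\bar\sigma v)ds,\qquad y(t)=\int_0^t(h+v)ds,\qquad t\le T,
\end{equation}
the coefficients being evaluated at $(s,\xi)$.

\begin{assumption}\label{as:main}\leavevmode
\begin{enumerate}[(a)]
\item $\{\Theta^\veps\}$ satisfies an LDP with a rate function $J_0$.
\item The map $x_0$ is continuous, and $b,\sigma,\bar\sigma,h$ are admissible.
\item $\{(X^\veps,Y^\veps)\}$ is exponentially tight.
\item Whenever $J_0(\theta)<\infty$ and $(u,v)\in\mathcal U(\theta,x,y)$, there is an admissible $\RR^k$-valued map $\kappa$ with $\kappa(\cdot,\theta,x,y)=u$ a.e. and the following property. If $t_1\le T$ and $x'\in\clc_d$ satisfy
\begin{equation}\label{eq:loop}
x'(t)=x_0(\theta)+\int_0^t\big[b+\sigma\kappa+\bar\sigma(\dot y-h)\big](s,\theta,x',y)\,ds,\qquad t\le t_1,
\end{equation}
then $x'=x$ on $[0,t_1]$.
\end{enumerate}
\end{assumption}
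Part (d) holds with $\kappa=u$ when the signal equation driven by $u$ and $y$ has the uniqueness property. The freedom to use a feedback lets us include elliptic equations with continuous coefficients. Define
\[
\clj(\xi)\doteq J_0(\theta)+\inf_{(u,v)\in\mathcal U(\xi)}\tfrac12\big(\|u\|_2^2+\|v\|_2^2\big),
\]
with $\inf\emptyset=\infty$. For a Borel function $\phi:E\to(-\infty,\infty]$ that is bounded below, put
\begin{align*}
V_t^\veps[\phi]&\doteq-\veps^2\log\EE\big[e^{-\phi(\Xi^\veps)/\veps^2}\,\big|\,\cly^\veps_t\big],\\
\mm_t^y[\phi]&\doteq\inf\big\{\phi(\xi')+\clj(\xi'):\ \xi'=(\theta',x',y'),\ y'=y\text{ on }[0,t]\big\}.
\end{align*}
When $\mm^y_T[0]<\infty$, let $V_t^y[\phi]\doteq\mm^y_t[\phi]-\mm^y_t[0]$.

A \emph{test class} is a nonempty set $\Phi\subset C_b(E)$ that is uniformly bounded, equicontinuous and closed under pointwise limits. Finite sets and closed balls of the bounded Lipschitz norm are examples. On a test class, pointwise convergence is uniform on compact sets and defines a compact metrizable topology. We use the version of the filter that is weakly continuous in $t$ (see Section \ref{sec:prelim}). Then $\mathbf V^\veps:(t,\phi)\mapsto V^\veps_t[\phi]$ is a random element of $C([0,T]\times\Phi)$. Define $\mathbf V^y$ in the same way.

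\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{as:main} holds, and let $\Phi$ be a test class.
\begin{enumerate}[\rm(a)]
\item If $\mm_T^y[0]<\infty$, then $\mathbf V^y\in C([0,T]\times\Phi)$, and for every $\delta>0$
\[
\lim_{r\to0}\limsup_{\veps\to0}\veps^2\log\PP\Big(\|Y^\veps-y\|_*<r,\ \sup_{t\le T,\,\phi\in\Phi}|V^\veps_t[\phi]-V^y_t[\phi]|>\delta\Big)=-\infty.
\]
\item $\{(\Xi^\veps,\mathbf V^\veps)\}$ satisfies an LDP in $E\times C([0,T]\times\Phi)$. The rate function at $((\theta,x,y),\mathbf v)$ is $\clj(\theta,x,y)$ if this number is finite and $\mathbf v=\mathbf V^y$, and it is $\infty$ otherwise.
\end{enumerate}
In particular, for $\phi\in C_b(E)$, $\{V_T^\veps[\phi]\}$ satisfies an LDP with rate function
\begin{equation}\label{eq:rate}
z\mapsto\inf\{\mm^y_T[0]:\ V^y_T[\phi]=z\}.
\end{equation}
\end{theorem}

The first corollary contains the theorem of \cite{RBA}.

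\begin{corollary}\label{cor:general}
Let $\{X^\veps\}$ be any exponentially tight family in a Polish space $E_0$, independent of $B$. Let $h:E_0\to L^2$ be continuous, and put $Y^\veps=\int_0^\cdot h(X^\veps)(s)ds+\veps B$. Then the variables \eqref{eq:V} satisfy an LDP for every $\phi\in C_b(E_0)$ if and only if $\{X^\veps\}$ satisfies an LDP. If $J$ is the rate function of $\{X^\veps\}$, that of $\{V^\veps[\phi]\}$ is \eqref{eq:Iphi}, with $h(\eta)(s)$ in place of $h(\eta(s))$.
\end{corollary}

\begin{corollary}\label{cor:diff}
In \eqref{eq:sde} let $X^\veps(0)=\Theta^\veps$ satisfy an LDP in $\RR^d$. Let $b,\sigma,\bar\sigma,h$ be continuous functions of $X^\veps(s)$, the first three of at most linear growth. Assumption \ref{as:main} holds in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $b-\bar\sigma h$, $\sigma$ and $\bar\sigma$ are locally Lipschitz;
\item $\sigma\sigma^\dagger$ is everywhere invertible.
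\end{enumerate}
In case {\rm(ii)}, for every open $D\subset\RR^d$, the variables $-\veps^2\log\PP(X^\veps(T)\in D\mid\cly^\veps_T)$ satisfy an LDP in $[0,\infty]$. Its rate function is \eqref{eq:rate}, with $\phi=0$ on $\{x(T)\in D\}$ and $\phi=\infty$ elsewhere.
\end{corollary}

With correlated noise, Assumption \ref{as:main}(d) cannot be dropped.

\begin{proposition}\label{prop:nec}
Let $E_0$ be a single point, $d=m$, $\sigma=0$ and $\bar\sigma=\mathrm{Id}$, and let $b,h$ be bounded continuous functions of $X^\veps(s)$. Then the conclusion of Theorem \ref{thm:main}{\rm(b)} holds for all test classes if and only if Assumption \ref{as:main}{\rm(d)} holds. It fails for $d=1$, $x_0=0$, $b=0$ and $h(x)=-(1\wedge|x|^{1/2})$.
\end{proposition}

\subsection{Discontinuous sensors}
We return to the model \eqref{eq:model}, with $J$ the Freidlin--Wentzell rate function of the signal.

\begin{assumption}\label{as:jump}
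We have $d=k=1$. The functions $b$ and $\sigma$ are Lipschitz, and $\sigma$ is bounded, strictly positive and $C^2$. The sensor $h:\RR\to\RR^m$ has finite left and right limits at every point.
\end{assumption}

To describe the rate function, suppose that $h$ is bounded and is continuous except at distinct points $a_1,\dots,a_q$. Let $h^i$ equal $h(a_i+)$ on $(0,\infty)$ and $h(a_i-)$ on $(-\infty,0]$. Let $w$ be a scalar Brownian motion, started at $x$ under $\mathbf P_x$, and let $\beta$ be an independent Brownian motion in $\RR^m$. With $\mathbf E_x$ denoting integration over $w$ alone, put, for real $N\ge2$,
\begin{equation}\label{eq:ZN}
\begin{aligned}
\clz^i_N&\doteq\mathbf E_0\exp\Big\{\int_0^N\langle h^i(w(s)),d\beta(s)\rangle-\frac12\int_0^N\|h^i(w(s))\|^2ds\Big\},\\
S_N&\doteq(\beta(N),\log\clz^1_N,\dots,\log\clz^q_N),\qquad
\Lambda(p)\doteq\lim_{N\to\infty}\frac1N\log\EE e^{\langle p,S_N\rangle}.
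\end{aligned}
\end{equation}
The limit exists for all $p\in\RR^{m+q}$ by Lemma \ref{lem:Lambda}. Let $\Lambda^*$ be its Legendre transform. For $o=(y,F_1,\dots,F_q)\in\clh$ and $\eta\in\clc_1$, define $\clk(o)\doteq\int_0^T\Lambda^*(\dot o)dt$ and
\begin{align*}
\lambda(\eta,o)&\doteq\int_{\{\eta\notin\{a_1,\dots,a_q\}\}}\Big(\langle h(\eta),\dot y\rangle-\frac12\|h(\eta)\|^2\Big)dt+\sum_{i=1}^q\int_{\{\eta=a_i\}}\dot F_i\,dt,\\
\nn^o[\phi]&\doteq\inf_\eta\,[\phi(\eta)+J(\eta)-\lambda(\eta,o)].
\end{align*}

\begin{theorem}\label{thm:jump}
Under Assumption \ref{as:jump}, $\{V^\veps[\phi]\}$ satisfies an LDP for every $\phi\in C_b(\clc_1)$. If $h$ is bounded and has finitely many discontinuities, the rate function is
\begin{equation}\label{eq:ratejump}
z\mapsto\inf\big\{\clk(o)+\nn^o[0]:\ o\in\clh,\ \nn^o[\phi]-\nn^o[0]=z\big\}.
\end{equation}
\end{theorem}

For $q=0$, \eqref{eq:ratejump} is \eqref{eq:Iphi}. The last result shows that the correction is needed when $q>0$, and that the existence of one-sided limits cannot be dropped.

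\begin{theorem}\label{thm:fail}
Let $X^\veps=2+\veps W$ be scalar, and let $m=2$. There is $\phi\in C_b(\clc_1)$ such that each of the following occurs for some bounded, compactly supported sensor that is $C^\infty$ on $\RR\setminus\{0\}$.
\begin{enumerate}[\rm(a)]
\item The sensor is right continuous with a jump at $0$, and $V^\veps[\phi]$ converges in probability to a number $z_1$ with $I^\phi(z_1)>0$.
\item $\{V^\veps[\phi]\}$ satisfies no LDP with speed $\veps^{-2}$.
\end{enumerate}
\end{theorem}

\section{Negligible Events and a Change of Measure}\label{sec:prelim}
Let $Z^\veps$ take values in a Polish space. We say that events $A^\veps$ are \emph{negligible near $Z^\veps=z$} if
\[
\lim_{r\to0}\limsup_{\veps\to0}\veps^2\log\PP\big(A^\veps\cap\{Z^\veps\in\BB(z,r)\}\big)=-\infty.
\]
Finite unions of negligible events are negligible. If the sure event is negligible near $z$, we call $z$ \emph{unreachable}.

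\begin{lemma}\label{lem:cover}
Let $\{\tilde Z^\veps\}$ be exponentially tight. If $A^\veps$ is negligible near $(Z^\veps,\tilde Z^\veps)=(z,\tilde z)$ for every $\tilde z$, then it is negligible near $Z^\veps=z$.
\end{lemma}
\begin{proof}
Given $R$, choose a compact $K$ with $\PP(\tilde Z^\veps\notin K)\le e^{-R/\veps^2}$. Cover $\{z\}\times K$ by finitely many balls centered in this set, in each of which $A^\veps$ has probability at most $e^{-R/\veps^2}$. Take $r$ to be the smallest radius.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\beta$ be a Brownian motion and $f^\veps$ a progressively measurable process. Suppose that $(\veps\beta,f^\veps)=\Psi(Z^\veps)$ for a continuous map $\Psi$ into $\clc_p\times L^2$, and write $\Psi(z)=(w,f)$. If $w\notin\clh$, then $z$ is unreachable. If $w\in\clh$, then for every $\delta>0$ the event
\[
\Big\{\Big\|\veps\int_0^\cdot f^\veps d\beta-\int_0^\cdot f\dot w\,ds\Big\|_*>\delta\Big\}
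\]
is negligible near $Z^\veps=z$.
\end{lemma}
\begin{proof}
The first claim follows from Schilder's theorem. For the second, take $\vartheta>0$ with $\vartheta\|\dot w\|_2<\delta/3$ and a step function $g$ with $\|g-f\|_2<\vartheta$. Then $\|\int_0^\cdot(g-f)\dot w\,ds\|_*<\delta/3$. If $Z^\veps$ is close enough to $z$, then $\|f^\veps-g\|_2<\vartheta$, and the Riemann sum $\veps\int_0^\cdot g\,d\beta$ is uniformly within $\delta/3$ of $\int_0^\cdot g\dot w\,ds$. The exponential martingale inequality gives
\[
\PP\Big(\Big\|\veps\int_0^\cdot(f^\veps-g)d\beta\Big\|_*>\frac\delta3,\ \|f^\veps-g\|_2<\vartheta\Big)\le Ce^{-c\delta^2/(\vartheta^2\veps^2)},
\]
where $c,C$ depend only on the dimensions. Let $\vartheta\to0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\{Z^\veps\}$ satisfy an LDP with rate function $I$. Let $U^\veps$ take values in a Polish space $(S,\mathrm d)$, and let $G:\{I<\infty\}\to S$. Suppose that $\{\mathrm d(U^\veps,G(z))>\delta\}$ is negligible near $Z^\veps=z$ whenever $I(z)<\infty$ and $\delta>0$. Then $\{(Z^\veps,U^\veps)\}$ satisfies an LDP whose rate function is $I(z)$ on the graph of $G$ and $\infty$ elsewhere.
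\end{lemma}
\begin{proof}
Let $I(z)\le R$, and choose a ball around $z$ in which $\{\mathrm d(U^\veps,G(z))>\delta\}$ has probability at most $e^{-(R+1)/\veps^2}$. If $z'$ lies in this ball and $I(z')\le R$, choose inside it a ball around $z'$ with the corresponding property. The smaller ball has probability greater than $2e^{-(R+1)/\veps^2}$, so $\mathrm d(G(z),G(z'))\le2\delta$. Thus $G$ is continuous on $\{I\le R\}$, and the proposed function has compact sub-level sets.

The lower bound at $(z,G(z))$ follows from the lower bound for $Z^\veps$ by removing a negligible event. For the upper bound, let $A$ be a closed set that does not meet the graph of $G$ over $\{I\le R\}$. Each point of $\{I\le R\}$ has a ball in which $\{(Z^\veps,U^\veps)\in A\}$ has probability at most $e^{-R/\veps^2}$. Finitely many of these balls cover $\{I\le R\}$, and $I>R$ on the closed complement of their union. Hence $\limsup\veps^2\log\PP((Z^\veps,U^\veps)\in A)\le-R$.
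\end{proof}

We now introduce the reference measures. Given an admissible $\RR^k$-valued $\kappa$ and $M>0$, let
\begin{gather*}
\tau\doteq T\wedge\inf\Big\{t:\int_0^t(\|h\|^2+\|\kappa\|^2)(s,\Xi^\veps)ds\ge M\Big\},\\
\hat W\doteq W-\frac1\veps\int_0^{\cdot\wedge\tau}\kappa\,ds,\qquad
\hat Y\doteq\veps B+\int_0^{\cdot\wedge\tau}h\,ds,\qquad \hat Z^\veps\doteq(\Theta^\veps,\veps\hat W,\hat Y).
\end{gather*}
Then $\hat Y=Y^\veps$ on $[0,\tau]$. Define $\QQ$ by $d\PP/d\QQ=e^{\ell/\veps^2}$, where
\begin{equation}\label{eq:ell}
\ell\doteq\int_0^\tau\langle h,d\hat Y\rangle-\veps\int_0^\tau\langle\kappa,d\hat W\rangle-\frac12\int_0^\tau(\|h\|^2+\|\kappa\|^2)ds.
\end{equation}
By Girsanov's theorem, $\QQ=\PP$ on $\clf_0$, and $(\hat W,\hat Y/\veps)$ is an $\{\clf_t\}$-Brownian motion under $\QQ$. In particular the three components of $\hat Z^\veps$ are $\QQ$-independent. By the Cauchy--Schwarz inequality,
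\begin{equation}\label{eq:CS}
\PP(A)^2\le e^{M/\veps^2}\QQ(A),\qquad\QQ(A)^2\le e^{M/\veps^2}\PP(A).
\end{equation}
Taking $\kappa=0$ we get, for all $\veps$ and $M$,
\[
\PP(Y^\veps\in A)\le\PP\big(\|h(\cdot,\Xi^\veps)\|_2^2\ge M\big)+e^{M/2\veps^2}\clw(A)^{1/2}.
\]
So the law of $Y^\veps$ is absolutely continuous with respect to $\clw$. Since $\|h(\cdot,\xi)\|_2$ is bounded on compact sets and $\Xi^\veps$ is exponentially tight, for each $R$ there is also an $R'$ such that
\begin{equation}\label{eq:WtoP}
\clw(A^\veps)\le e^{-R'/\veps^2}\quad\text{implies}\quad\PP(Y^\veps\in A^\veps)\le e^{-R/\veps^2}.
\end{equation}

For paths $\zeta,w$ put $(\zeta\oplus_tw)(s)\doteq\zeta(s\wedge t)+w(s)-w(s\wedge t)$. For a nonnegative $\clw$-integrable Borel function $f$, let
\[
\mathsf K_tf(\zeta)\doteq\int f(\zeta\oplus_tw)\,\clw(dw).
\]
By the strong Markov property this is the optional projection of $f$. It is therefore indistinguishable from a continuous $\clw$-martingale, and Doob's inequality gives
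\begin{equation}\label{eq:doob}
\clw\Big(\sup_{t\le T}\mathsf K_tf>a\Big)\le a^{-1}\int f\,d\clw.
\end{equation}
For a bounded random variable $F\ge0$, let $\Gamma_T[F]$ be the density of $A\mapsto\EE[F1_A(Y^\veps)]$ with respect to $\clw$, and put $\Gamma_t[F]\doteq\mathsf K_t\Gamma_T[F]$. Then $\int\Gamma_T[F]d\clw=\EE F$ and
\begin{equation}\label{eq:KS}
\EE[F\mid\cly^\veps_t]=\Gamma_t[F](Y^\veps)\big/\Gamma_t[1](Y^\veps).
\end{equation}
Almost surely the denominator is positive for all $t$, because it is positive at $T$ and zero is absorbing for a nonnegative martingale. If $\Gamma_T[g(\Xi^\veps)]$ is defined through a regular conditional law, \eqref{eq:KS} gives a measure valued version of the filter. Testing against a countable convergence determining class shows that this version is weakly continuous in $t$. Finally, for any $\kappa$ and $M$,
\begin{equation}\label{eq:local}
\Gamma_T[F](\zeta)=\EE_\QQ\big[Fe^{\ell/\veps^2}\,\big|\,\hat Y=\zeta\big]\qquad\text{if }F=0\text{ on }\{\tau<T\}.
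\end{equation}

\section{A Key Lemma}\label{sec:key}
Fix $t_0\in[0,T]$ and $y_0\in\clh$. We say that an inequality involving $(\veps,t,\zeta)$ \emph{holds near} $(t_0,y_0)$ if for every $R$ there is an $r>0$ with the following property. For small $\veps$, outside a set of $\zeta$ of $\clw$-measure at most $e^{-R/\veps^2}$, the inequality holds whenever $|t-t_0|<r$ and $\|\zeta-y_0\|_*<r$. Put
\[
\Upsilon^\veps_t[\phi](\zeta)\doteq-\veps^2\log\Gamma_t\big[e^{-\phi(\Xi^\veps)/\veps^2}\big](\zeta).
\]

\begin{lemma}\label{lem:key}
Suppose that Assumption \ref{as:main} holds. Let $\phi:E\to(-\infty,\infty]$ be bounded below, and let $c\in\RR$.
\begin{enumerate}[\rm(a)]
\item If $\phi$ is lower semicontinuous and $c<\mm^{y_0}_{t_0}[\phi]-\cle_{t_0}(y_0)$, then $\Upsilon^\veps_t[\phi](\zeta)\ge c$ holds near $(t_0,y_0)$.
\item If $\phi$ is upper semicontinuous and $c>\mm^{y_0}_{t_0}[\phi]-\cle_{t_0}(y_0)$, then $\Upsilon^\veps_t[\phi](\zeta)\le c$ holds near $(t_0,y_0)$.
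\end{enumerate}
\end{lemma}

The case $t=0$ gives the unconditional LDP.

\begin{corollary}\label{cor:joint}
$\{\Xi^\veps\}$ satisfies an LDP with rate function $\clj$.
\end{corollary}
\begin{proof}
Take $t=t_0=0$ and $y_0=0$, and let $\phi$ be $0$ on a closed or an open set and $\infty$ elsewhere. Since $\Gamma_0[F]=\EE F$ a.s., the lemma gives the upper and lower bounds. Equation \eqref{eq:skel} is preserved when $\xi$ converges in $E$ and $(u,v)$ converges weakly in $L^2$, so $\clj$ is lower semicontinuous. Exponential tightness makes its sub-level sets compact \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:pfkey}
Both parts use the following consequence of independence under $\QQ$. If $f(\zeta)=\QQ(\hat Z^\veps\in\BB((\theta,w,y),\rho)\mid\hat Y=\zeta)$, then
\begin{equation}\label{eq:prod}
\mathsf K_tf(\zeta)=\PP\big(\Theta^\veps\in\BB(\theta,\rho)\big)\cdot\clw\big(\BB(w,\rho)\big)\cdot\clw\{w':\zeta\oplus_tw'\in\BB(y,\rho)\}.
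\end{equation}

\subsection{Proof of part (a)}
Adding a constant, we may assume that $\phi\ge0$. Fix $R$, and $c'$ with $c<c'<\mm^{y_0}_{t_0}[\phi]-\cle_{t_0}(y_0)$. Call an event $A$ \emph{small} if $\PP(A)\le e^{-(R+1+|c'|)/\veps^2}$. By \eqref{eq:doob}, a small event satisfies $\sup_t\Gamma_t[1_A]\le e^{-c'/\veps^2}$ outside a set of $\clw$-measure at most $e^{-(R+1)/\veps^2}$.

Let $Z^\veps\doteq(\Xi^\veps,\veps W,\veps B)$. We claim that for each point $z$ there are $\rho,r>0$ and a small event $A$ such that
\begin{equation}\label{eq:ballup}
\Gamma_t\big[e^{-\phi(\Xi^\veps)/\veps^2}1_{\{Z^\veps\in\BB(z,\rho)\}\setminus A}\big](\zeta)\le e^{-c'/\veps^2}
\end{equation}
for a.e. $\zeta\in\BB(y_0,r)$ and all $|t-t_0|<r$. This suffices. Indeed, choose a compact $K$ such that $\{Z^\veps\notin K\}$ is small, cover $K$ by finitely many of these balls, and add the estimates. The number of terms does not depend on $\veps$.

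Write $z=(\xi,w,\bar w)$ with $\xi=(\theta,x,y)$. Lemma \ref{lem:int}, applied to \eqref{eq:sde}, shows that $z$ is unreachable unless $w,\bar w\in\clh$ and $(u,v)\doteq(\dot w,\dot{\bar w})$ belongs to $\mathcal U(\xi)$. If $z$ is unreachable, take $A=\{Z^\veps\in\BB(z,\rho)\}$ with $\rho$ small.

Otherwise use the measure $\QQ$ with $\kappa=0$ and $M>\|h(\cdot,\xi)\|_2^2$. For small $\rho$, on $\{Z^\veps\in\BB(z,\rho)\}$ we have $\tau=T$ and $\ell=\veps\int_0^T\langle h,dB\rangle+\frac12\|h\|_2^2$. Fix $\delta>0$. By Lemma \ref{lem:int}, after decreasing $\rho$ and removing a small event $A$,
\[
\ell\le\int_0^T\langle h(s,\xi),v(s)\rangle ds+\tfrac12\|h(\cdot,\xi)\|_2^2+\delta=\cle_T(y)-\tfrac12\|v\|_2^2+\delta.
\]
Let $c_1<\phi(\xi)$ and $c_2<J_0(\theta)$ be real numbers. For small $\rho$ we have $\phi>c_1$ on $\BB(\xi,\rho)$. By \eqref{eq:local}, the left side of \eqref{eq:ballup} is then at most the product \eqref{eq:prod} multiplied by
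\[
\exp\big\{\veps^{-2}\big(-c_1+\cle_T(y)-\tfrac12\|v\|_2^2+\delta\big)\big\}.
\]

If $y$ and $y_0$ differ on $[0,t_0]$, they differ at some $s<t_0$. The third factor in \eqref{eq:prod} then vanishes for small $\rho$ and $r$.

Suppose that $y=y_0$ on $[0,t_0]$. For small $\rho$ and $r$, the three factors in \eqref{eq:prod} are at most
\[
e^{-c_2/\veps^2},\qquad e^{-(\frac12\|u\|_2^2-\delta)/\veps^2},\qquad e^{-(\cle_T(y)-\cle_{t_0}(y)-\delta)/\veps^2}.
\]
The first two bounds follow from the LDP for $\Theta^\veps$ and Schilder's theorem. The third is trivial if $t_0=T$. If $t_0<T$, choose $t_1>t_0$ with $\cle_{t_1}(y)-\cle_{t_0}(y)<\delta/2$. For $t<t_1$ the event in question forces the increments of $w'$ on $[t_1,T]$ to be within $2\rho$ of those of $y$, and Schilder's theorem applies again. The total exponent is thus at most $-\veps^{-2}$ times
\[
c_1+c_2+\tfrac12(\|u\|_2^2+\|v\|_2^2)-\cle_{t_0}(y_0)-3\delta.
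\]
By the definition of $\mm^{y_0}_{t_0}[\phi]$, we can choose $c_1,c_2,\delta$ so that this exceeds $c'$. This proves \eqref{eq:ballup}.\hfill\qed

\subsection{Proof of part (b)}
Choose $\delta>0$, a point $\xi=(\theta,x,y)$ with $y=y_0$ on $[0,t_0]$, and $(u,v)\in\mathcal U(\xi)$ such that
\begin{equation}\label{eq:nearopt}
\phi(\xi)+J_0(\theta)+\tfrac12(\|u\|_2^2+\|v\|_2^2)-\cle_{t_0}(y_0)<c-4\delta.
\end{equation}
Use the measure $\QQ$ with $\kappa$ from Assumption \ref{as:main}(d) and $M>\|h(\cdot,\xi)\|_2^2+\|u\|_2^2$. Put $\hat z\doteq(\theta,0,y)$, $\ell_0\doteq\cle_T(y)-\frac12(\|u\|_2^2+\|v\|_2^2)$ and
\[
G\doteq\{\tau=T,\ \phi(\Xi^\veps)<\phi(\xi)+\delta,\ \ell>\ell_0-\delta\}.
\]

We first show that under $\QQ$ the event $G^c$ is negligible near $\hat Z^\veps=\hat z$. By \eqref{eq:CS}, $(\Xi^\veps,\tau)$ is exponentially tight under $\QQ$. By Lemma \ref{lem:cover} it suffices to work near $(\hat Z^\veps,\Xi^\veps,\tau)=(\hat z,\xi',t_1)$, with $\xi'=(\theta',x',y')$ and $t_1$ arbitrary. We have $Y^\veps=\hat Y$ on $[0,\tau]$ and
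\[
X^\veps(t\wedge\tau)=x_0(\Theta^\veps)+\int_0^{t\wedge\tau}(b+\sigma\kappa-\bar\sigma h)ds+\veps\int_0^{t\wedge\tau}\sigma\,d\hat W+\int_0^{t\wedge\tau}\bar\sigma\,d\hat Y.
\]
The stopped integrands $\sigma1_{[0,\tau]}$ and $\bar\sigma1_{[0,\tau]}$ are continuous $L^2$-valued functions of $(\Xi^\veps,\tau)$. By Lemma \ref{lem:int}, the point is unreachable unless $\theta'=\theta$, $y'=y$ on $[0,t_1]$, and $x'$ solves \eqref{eq:loop}. In that case $x'=x$ on $[0,t_1]$ by Assumption \ref{as:main}(d). Consequently $\int_0^\tau(\|h\|^2+\|\kappa\|^2)ds<M$ in a neighborhood of the point, which forces $\tau=T$ there. So the point is unreachable if $t_1<T$.

If $t_1=T$, then $\xi'=\xi$, and the first two conditions defining $G$ hold in a neighborhood. The failure of the third is negligible, by Lemma \ref{lem:int} applied to \eqref{eq:ell}, because
\[
\int_0^T\langle h(s,\xi),\dot y(s)\rangle ds-\tfrac12\|h(\cdot,\xi)\|_2^2-\tfrac12\|u\|_2^2=\ell_0.
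\]
This proves the claim about $G^c$.

Now fix $R$, and put $a\doteq J_0(\theta)+\cle_T(y)-\cle_{t_0}(y)+\delta$. Choose $\rho$ with
\[
\QQ\big(G^c\cap\{\hat Z^\veps\in\BB(\hat z,\rho)\}\big)\le e^{-(a+1+R)/\veps^2},
\]
and let $g(\zeta)$ be the $\QQ$-probability of this event given $\hat Y=\zeta$. By \eqref{eq:doob}, $\sup_t\mathsf K_tg\le e^{-(a+1)/\veps^2}$ outside a set of $\clw$-measure at most $e^{-R/\veps^2}$.

Put $w_0\doteq y-y(\cdot\wedge t_0)$, so that $y_0\oplus_{t_0}w_0=y$. Concatenation is jointly continuous. Hence there is $r>0$ such that $\zeta\oplus_tw'\in\BB(y,\rho)$ whenever $(t,\zeta,w')$ is within $r$ of $(t_0,y_0,w_0)$. For such $(t,\zeta)$ the product \eqref{eq:prod}, with $w=0$, is at least $e^{-a/\veps^2}$. Outside the exceptional set, \eqref{eq:local} now yields
\[
\Gamma_t\big[e^{-\phi(\Xi^\veps)/\veps^2}\big](\zeta)\ge e^{(\ell_0-\phi(\xi)-2\delta)/\veps^2}\big(e^{-a/\veps^2}-e^{-(a+1)/\veps^2}\big)\ge e^{-c/\veps^2},
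\]
where the last step uses \eqref{eq:nearopt}.\hfill\qed

\section{Proof of Theorem \ref{thm:main} and Its Consequences}\label{sec:pfmain}
\subsection{Proof of Theorem \ref{thm:main}}
Let $\mm^y_T[0]<\infty$, which implies $y\in\clh$, and let $\phi\in C_b(E)$. By \eqref{eq:KS}, $V_t^\veps[\phi]=(\Upsilon_t^\veps[\phi]-\Upsilon_t^\veps[0])(Y^\veps)$. Apply Lemma \ref{lem:key} to $\phi$ and to $0$, and use \eqref{eq:WtoP}. For all $t_0,\delta,R$ we obtain $r>0$ with
\begin{equation}\label{eq:loct}
\PP\Big(\|Y^\veps-y\|_*<r,\ \sup_{|t-t_0|<r}|V^\veps_t[\phi]-V^y_{t_0}[\phi]|>\delta\Big)\le e^{-R/\veps^2}.
\end{equation}
Take $R>\mm^y_T[0]$. By Corollary \ref{cor:joint}, $Y^\veps$ lies in any given ball around $y$ with probability greater than $2e^{-R/\veps^2}$. If $|t_1-t_0|<r$, then \eqref{eq:loct} at $t_0$ and at $t_1$ shows that, with positive probability, $V^\veps_{t_1}[\phi]$ is within $\delta$ of both $V^y_{t_0}[\phi]$ and $V^y_{t_1}[\phi]$. These two numbers therefore differ by at most $2\delta$, and $t\mapsto V^y_t[\phi]$ is continuous. Covering $[0,T]$ by finitely many of the intervals in \eqref{eq:loct} proves (a) for finite $\Phi$.

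For a general test class let $C\doteq\sup_\Phi\|\phi\|_\infty$. Given $R$, choose a compact set $K\supset\{\clj\le\mm^y_T[0]+2C+1\}$ with $\PP(\Xi^\veps\notin K)\le e^{-(R+2C)/\veps^2}$. The infimum defining $\mm^y_t[\phi]$ can be restricted to $K$. Therefore, for all $t$ and all $\phi,\phi'\in\Phi$,
\[
|V^y_t[\phi]-V^y_t[\phi']|\le\sup_K|\phi-\phi'|.
\]
In particular $\mathbf V^y$ is jointly continuous. By Doob's inequality, outside an event of probability at most $e^{-R/\veps^2}$ we have $\sup_t\PP(\Xi^\veps\notin K\mid\cly^\veps_t)\le e^{-2C/\veps^2}$. In that case, for all $t,\phi,\phi'$,
\[
|V^\veps_t[\phi]-V^\veps_t[\phi']|\le\sup_K|\phi-\phi'|+\veps^2\log2.
\]
By the Arzel\`a--Ascoli theorem, $\Phi$ has a finite $\delta$-net for the supremum norm on $K$. So (a) follows from the finite case. Part (b) follows from (a), Corollary \ref{cor:joint} and Lemma \ref{lem:transfer}. The contraction principle gives \eqref{eq:rate}.\hfill\qed

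\subsection{Proof of Corollary \ref{cor:general}}
Suppose that the signal satisfies an LDP. Take it as $\Theta^\veps$ in \eqref{eq:sde}, let $x_0,b,\sigma,\bar\sigma$ vanish, and use a jointly Borel version of $h$. The observation is a continuous function of $(\Theta^\veps,\veps B)$, so it is exponentially tight. Assumption \ref{as:main}(d) is trivial. Since $\clj(\theta,0,y)=J(\theta)+\frac12\|\dot y-h(\theta)\|_2^2$, formula \eqref{eq:rate} becomes \eqref{eq:Iphi}.

Conversely, $\EE e^{-\phi(X^\veps)/\veps^2}=\EE e^{-V^\veps[\phi]/\veps^2}$ and $|V^\veps[\phi]|\le\|\phi\|_\infty$. If every $V^\veps[\phi]$ satisfies an LDP, Varadhan's lemma shows that $\veps^2\log\EE e^{-\phi(X^\veps)/\veps^2}$ converges for every $\phi\in C_b(E_0)$. For an exponentially tight family this implies an LDP, by Bryc's theorem \cite[Theorem 4.4.2]{DZ}.\hfill\qed

\subsection{Proof of Corollary \ref{cor:diff}}
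By linear growth, $\log(1+\|X^\veps\|^2)$ has bounded drift and quadratic variation $O(\veps^2)$. The exponential martingale inequality shows that $\|X^\veps\|_*$ is exponentially tight. While $X^\veps$ stays in a bounded set, all coefficients are bounded, and the same inequality controls the modulus of continuity of $(X^\veps,Y^\veps)$. This gives Assumption \ref{as:main}(c).

In case (i), part (d) holds with $\kappa=u$, by Gronwall's lemma. In case (ii), let
\[
\kappa(t,\xi')\doteq u(t)+\sigma^\dagger(\sigma\sigma^\dagger)^{-1}\big[\dot x(t)-b-\sigma u(t)-\bar\sigma(\dot y(t)-h)\big],
\]
with the coefficients evaluated at $x'(t)$. This map is admissible and equals $u$ when $x'=x$. It turns \eqref{eq:loop} into $\dot x'=\dot x$.

Also, in case (ii), a finite value of $\clj(\theta,x,y)$ equals
\[
J_0(\theta)+\tfrac12\|\dot y-h(x)\|_2^2+\tfrac12\big\|(\sigma\sigma^\dagger)^{-1/2}(x)\,[\dot x-b(x)-\bar\sigma(x)(\dot y-h(x))]\big\|_2^2.
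\]
When $x(t)$ is replaced by $x(t)+ta$, this is continuous in $a\in\RR^d$. Hence, for fixed $y$, the infima of $\clj$ over $\{x(T)\in D\}$ and $\{x(T)\in\bar D\}$ agree. Apply Lemma \ref{lem:key}(a) to the closed set and Lemma \ref{lem:key}(b) to the open set, and apply both parts to $\phi=0$. Together with \eqref{eq:WtoP}, this verifies the hypothesis of Lemma \ref{lem:transfer}, which gives the last assertion.\hfill\qed

\subsection{Proof of Proposition \ref{prop:nec}}
Parts (a)--(c) of Assumption \ref{as:main} hold, so we only need to prove necessity. We have $X^\veps=x_0+\int_0^\cdot(b-h)(X^\veps)ds+Y^\veps$, and $Y^\veps/\veps$ is a Brownian motion under an equivalent measure. By Veretennikov's theorem \cite{Ver}, an equation with bounded Borel drift and nondegenerate additive Brownian noise has a pathwise unique strong solution. So $X^\veps$ is a function of $Y^\veps$, and $V^\veps_T[\phi]=\phi(\Xi^\veps)$.

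The lower bound in Theorem \ref{thm:main}(b) then forces $V^y_T[\phi]=\phi(x,y)$ for all $\phi\in C_b(E)$ whenever $\clj(x,y)<\infty$. Thus for each $y$ at most one $x$ has finite cost. Every solution of $\dot x'=(b-h)(x')+\dot y$, $x'(0)=x_0$, on $[0,t_1]$ extends to $[0,T]$ by Peano's theorem, and the extension has finite cost. This proves (d). In the example, uniqueness fails for $y=0$.\hfill\qed

\section{Proof of Theorem \ref{thm:jump}}\label{sec:jump}
Until the last two paragraphs of this section, $h$ is bounded and continuous except at $a_1,\dots,a_q$. Wiener integrals are taken in versions that are jointly measurable in the integrand and the noise. The constants $c,C$ may change from line to line.

\subsection{Two comparison estimates}
\begin{lemma}\label{lem:stab}
Let $\nu$ be a finite nonzero measure and $\vartheta\in(0,1]$. Let $f,g$ be measurable maps into $L^2([0,N]:\RR^m)$ with $\|f\|_2,\|g\|_2\le A$ and $\|f-g\|_2\le\vartheta A$, $\nu$-a.e. Put $H_f\doteq\int\langle f,d\beta\rangle-\frac12\|f\|_2^2$ and $\clz(f)\doteq\int e^{H_f}d\nu$. Then
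\begin{equation}\label{eq:stab}
\EE\exp\big\{\vartheta^{-1}|\log\clz(f)-\log\clz(g)|\big\}\le2e^{6A^2}.
\end{equation}
If $\nu$ is a probability measure, then for all $p\in\RR$
\begin{equation}\label{eq:mom}
\EE\,\clz(f)^p\le e^{(p^2+|p|)A^2/2}.
\end{equation}
\end{lemma}
\begin{proof}
Jensen's inequality gives \eqref{eq:mom}. For \eqref{eq:stab} we may normalize $\nu$. Write $H_f=(1-\vartheta)H_g+\vartheta H'$. Then $H'\le\int\langle f',d\beta\rangle+A^2$, where $f'=g+(f-g)/\vartheta$ has norm at most $2A$. By the inequalities of H\"older and Jensen,
\[
\big(\clz(f)/\clz(g)\big)^{1/\vartheta}\le\clz(g)^{-1}\int e^{H'}d\nu\le\int e^{-H_g}d\nu\int e^{H'}d\nu.
\]
By Fubini's theorem the right side has mean at most $\exp\{\frac12(3A)^2+\frac32A^2\}=e^{6A^2}$. Now exchange $f$ and $g$.
\end{proof}

For $N\ge2$ let $\mathsf s\doteq(\operatorname{sgn}w(s))_{1\le s\le N}$, viewed as an element of $L^2[1,N]$. Let $\nu_N$ be its law under $\mathbf P_0$.

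\begin{lemma}\label{lem:sign}
There is $C_0\ge1$ such that, for $N\ge2$, $x\in\RR$ and $|x'|\le1$,
\[
\mathbf P_x(\mathsf s\in\cdot)\le C_0N^2\nu_N,\qquad
\mathbf P_{x'}(\mathsf s\in\cdot\,,\ |w(N)|\le1)\ge(C_0N^2)^{-1}\nu_N.
\]
\end{lemma}
\begin{proof}
Let $Q_z$ be the law under $\mathbf P_z$ of the sign of $w$ on $[0,N-1]$, and let $1\le z'\le2\le z$. The first zero has density $z(2\pi s^3)^{-1/2}e^{-z^2/2s}$ under $\mathbf P_z$. For $s\le N$, the ratio of these densities for $z$ and $z'$ is at most $ze^{-(z^2-4)/2N}\le C\sqrt N$. Moreover, the $\mathbf P_{z'}$-probability of having no zero before $N$ is at least $c/\sqrt N$. By the strong Markov property, $Q_z\le C\sqrt NQ_{z'}$. By symmetry and the Markov property at time $1$,
\begin{equation}\label{eq:harn}
\mathbf P_x(\mathsf s\in\cdot)\le C\sqrt N\int_{-2}^2Q_z\,dz\le C'\sqrt N\,\mathbf P_{x'}(\mathsf s\in\cdot).
\end{equation}
Taking $x'=0$ gives the first inequality.

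Suppose that $w$ has a zero in $[0,N]$, and let $\gamma$ be the last one. Given $\gamma$, the path before $\gamma$ and the sign of $w(N)$, the variable $|w(N)|/\sqrt{N-\gamma}$ has the density $ze^{-z^2/2}$ of the endpoint of a Brownian meander. So $|w(N)|\le1$ with conditional probability at least $1-e^{-1/2N}$. For paths with no zero, the reflection principle gives
\[
\mathbf P_{x'}(\text{no zero},\,|w(N)|\le1)\ge c|x'|N^{-3/2},\qquad\mathbf P_{x'}(\text{no zero})\le|x'|N^{-1/2}.
\]
Hence $\mathbf P_{x'}(\mathsf s\in\cdot\,,|w(N)|\le1)\ge cN^{-1}\mathbf P_{x'}(\mathsf s\in\cdot)$. Combine this with \eqref{eq:harn} for $x=0$.
\end{proof}

\subsection{The enlarged observation}
Define $\tilde\clz^i_N$ as in \eqref{eq:ZN}, but with both integrals taken over $[1,N]$. Put $\tilde S_N\doteq(\beta(N),\log\tilde\clz^1_N,\dots,\log\tilde\clz^q_N)$. Let $\tilde\clz^i_{N,j}$ and $\tilde S_{N,j}$, $j\ge0$, be the independent copies computed from $\beta(jN+\cdot)-\beta(jN)$. Put
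\[
\Lambda_N(p)\doteq N^{-1}\log\EE e^{\langle p,S_N\rangle},\qquad\tilde\Lambda_N(p)\doteq N^{-1}\log\EE e^{\langle p,\tilde S_N\rangle}.
\]
These functions are convex and vanish at $0$. By \eqref{eq:mom} and H\"older's inequality,
\begin{equation}\label{eq:quad}
\Lambda_N(p)\vee\tilde\Lambda_N(p)\le C(1+\|p\|^2).
\end{equation}
They are therefore locally bounded and locally Lipschitz, uniformly in $N$.

\begin{lemma}\label{lem:Lambda}
The functions $\Lambda_N$ and $\tilde\Lambda_N$ converge locally uniformly to the same limit $\Lambda$. The vectors $\EE S_N/N$ and $\EE\tilde S_N/N$ converge to the same limit $(0,\mathsf f_1,\dots,\mathsf f_q)$.
\end{lemma}
\begin{proof}
Let $K\ge2$, $N\ge K^2$, $n=\lfloor N/K\rfloor$ and $\Sigma=\sum_{j<n}\tilde S_{K,j}$. Obtain $\hat\clz^i$ from $\clz^i_N$ by setting the integrands to zero on $[nK,N]$ and on $[jK,jK+1]$, $j<n$. These intervals have total length at most $2N/K$. So \eqref{eq:stab} compares $\hat\clz^i$ and $\clz^i_N$, with $A^2=\|h\|_\infty^2N$ and $\vartheta^2=2/K$. By Lemma \ref{lem:sign} and the Markov property,
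\begin{equation}\label{eq:blocks}
\Big|\log\hat\clz^i-\sum_{j<n}\log\tilde\clz^i_{K,j}\Big|\le n\log(C_0K^2)\le CN/\sqrt K.
\end{equation}
Finally, the coordinates of $\beta(N)-\beta(nK)$ have variance at most $K$, and $K^2\le N$. Together these facts give
\begin{equation}\label{eq:approx}
\EE\exp\big\{c\sqrt K\,\|S_N-\Sigma\|\big\}\le e^{CN}.
\end{equation}
Put $\Lambda'\doteq(nK/N)\tilde\Lambda_K$ and $\gamma\doteq\|p\|/(c\sqrt K)$. If $\gamma<1/2$, H\"older's inequality gives
\[
\Lambda_N(p)\le(1-\gamma)\Lambda'\big(p/(1-\gamma)\big)+C\gamma,
\]
and the same bound with $\Lambda_N$ and $\Lambda'$ exchanged. Hence $\sup_{N\ge K^2}|\Lambda_N-\tilde\Lambda_K|\to0$ locally uniformly as $K\to\infty$, which proves the first claim. Jensen's inequality in \eqref{eq:approx} gives $\|\EE S_N/N-\EE\tilde S_K/K\|\le C/\sqrt K$, which proves the second.
\end{proof}

We now work under $\clw$, with coordinate process $\zeta$ and Brownian motion $\beta(s)\doteq\veps^{-2}\zeta(\veps^2s)$. Let $n_\veps$ be the least power of $2$ that is at least $1/\veps$. Divide $[0,T]$ into $n_\veps$ equal \emph{blocks}, and write their length as $\veps^2N$. Thus $N=N(\veps)$ is of order $1/\veps$, and
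\begin{equation}\label{eq:poly}
\veps^2n_\veps\log(C_0N^2)\to0.
\end{equation}
Let $\bar O^\veps$ be the polygonal path, starting at $0$, with increment $\veps^2\tilde S_{N,j}$ on block $j$. Its first $m$ coordinates interpolate $\zeta$. Denote the remaining ones by $F^\veps$, and put $O^\veps\doteq(\zeta,F^\veps)$.

\begin{lemma}\label{lem:O}
Under $\clw$, $\{O^\veps\}$ satisfies an LDP in $\clc_{m+q}$ with rate function $\clk$, extended by $\infty$ outside $\clh$. Moreover, $O^\veps$ converges in probability to $o^*(t)\doteq t(0,\mathsf f_1,\dots,\mathsf f_q)$.
\end{lemma}
\begin{proof}
For $\delta>0$ we have $\clw(\|O^\veps-\bar O^\veps\|_*>\delta)\le e^{-c/\veps^3}$, so it suffices to treat $\bar O^\veps$. Integrating the bound $\EE e^{\langle p,\tilde S_N\rangle}\le e^{CN(1+\|p\|^2)}$ over a centered Gaussian $p$ with covariance $(4CN)^{-1}\mathrm{Id}$ gives $\EE e^{c\|\tilde S_N\|^2/N}\le e^{C'N}$. Therefore $\EE e^{c\,\cle_T(\bar O^\veps)/\veps^2}\le e^{C'T/\veps^2}$, and $\bar O^\veps$ is exponentially tight.

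Consider the average of $n'$ independent copies of $\tilde S_N/N$, where $n',N\to\infty$. We claim that it satisfies an LDP with speed $n'N$ and rate function $\Lambda^*$. The upper bound is that of the G\"artner--Ellis theorem \cite[Theorem 2.3.6(a)]{DZ}, which needs no smoothness of $\Lambda$.

For the lower bound let $a\in\partial\Lambda(p)$, and let $p_N$ minimize $\tilde\Lambda_N(\cdot)-\langle a,\cdot\rangle+\|\cdot-p\|^2$. The limiting convex function has the unique minimizer $p$. Hence $p_N\to p$ and
\[
\nabla\tilde\Lambda_N(p_N)=a-2(p_N-p)\to a.
\]
Tilt each copy by $e^{\langle p_N,\tilde S_N\rangle}$. Under the tilted law, \eqref{eq:quad} bounds the mean of $e^{\langle e,\tilde S_N\rangle}$ by $e^{CN}$ for unit vectors $e$. By Jensen's inequality the mean of $e^{\langle e,\tilde S_N\rangle/N}$ is at most $e^C$. Thus $\tilde S_N/N$ has bounded variance, and the average converges to $a$ in probability. Undoing the tilt gives the lower bound at $a$, with exponent $\langle p,a\rangle-\Lambda(p)=\Lambda^*(a)$. Every point in the relative interior of $\{\Lambda^*<\infty\}$ lies in some $\partial\Lambda(p)$ \cite[Theorems 23.4 and 23.5]{Roc}. Convexity extends the bound to the remaining points, and the claim follows.

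For small $\veps$, the increments of $\bar O^\veps$ over the intervals of a fixed dyadic partition are independent, and each is a multiple of such an average. The Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ} give an LDP in $\clc_{m+q}$. For $o(0)=0$ its rate function is $\sup_n\clk(o_n)$, where $o_n$ is the $n$-th dyadic interpolation of $o$. By \eqref{eq:quad}, $\Lambda^*(a)\ge c\|a\|^2-C$, so this supremum is infinite outside $\clh$. On $\clh$ it equals $\clk(o)$, by Jensen's inequality and Fatou's lemma. The last assertion follows from tightness, Lemma \ref{lem:Lambda} and the variance bound without the tilt.
\end{proof}

\subsection{Estimates on small balls}
The increasing homeomorphism $x\mapsto\int_0^x1/\sigma$ of $\RR$ transforms the signal into one with $\sigma=1$ and drift $b_0+\veps^2b_1$, where $b_0,b_1$ are locally Lipschitz. It leaves the functions $h^i$ and the statement of the theorem unchanged, so we work in this coordinate. Let $\mu^\veps$ be the law of the signal and $\mu^\veps_0$ that of $x_0+\veps W$. By Girsanov's theorem and It\^o's formula, uniformly on bounded sets of paths,
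\begin{equation}\label{eq:gir}
\frac{d\mu^\veps}{d\mu_0^\veps}(x)=e^{\mathcal G(x)/\veps^2+O(1)},\qquad\mathcal G(x)\doteq\int_{x_0}^{x(T)}b_0(a)da-\frac12\int_0^Tb_0(x(t))^2dt.
\end{equation}
The functional $\mathcal G$ is continuous, and $J=\cle_T-\mathcal G$ on $x_0+\clh$. By \eqref{eq:local}, the unnormalized filter at time $T$ is the Kallianpur--Striebel measure
\[
\Gamma(dx)=\exp\Big\{\frac1{\veps^2}\Big(\int_0^T\langle h(x),d\zeta\rangle-\frac12\|h(x)\|_2^2\Big)\Big\}\mu^\veps(dx).
\]

\begin{lemma}\label{lem:tube}
Let $o\in\clh$, $J(\eta)<\infty$ and $\delta,R>0$. For every sufficiently small $\rho$ there is $r>0$ such that
\[
\clw\Big(\|O^\veps-o\|_*<r,\ \big|\veps^2\log\Gamma(\BB(\eta,\rho))-\lambda(\eta,o)+J(\eta)\big|>\delta\Big)\le e^{-R/\veps^2}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:gir} we may replace $(\mu^\veps,J)$ by $(\mu_0^\veps,\cle_T)$. We may also allow fixed multiples of $\delta$ and of $e^{-R/\veps^2}$.

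\emph{A partition.} Divide $[0,T]$ into $2^n$ closed \emph{cells} of length $\Delta$. For small $\veps$ each cell is a union of blocks. A cell has \emph{type $i$} if $\eta$ takes the value $a_i$ on it, and it is \emph{free} if it has no type. For large $n$, a cell has at most one type, and neighboring cells do not have different types. Let $T^i_n$ be the union of the cells of type $i$, and $T_n^0$ the union of the free cells. The sets $T_n^i$ decrease to $\{\eta=a_i\}$, on which $\dot\eta=0$ a.e. Hence $\alpha_n\doteq\sum_{i\ge1}\int_{T^i_n}\dot\eta^2dt\to0$. Writing $\eta[I]$ for the increment of $\eta$ over a cell $I$, we obtain
\begin{equation}\label{eq:free}
\sum_{I\text{ free}}\frac{\eta[I]^2}{2\Delta}\to\cle_T(\eta).
\end{equation}
Let $\eta_n$ be the polygonal path that equals $a_i$ on $T_n^i$ and agrees with $\eta$ at all other cell endpoints. For large $n$, $\eta_n(0)=x_0$. At an endpoint of a cell $I$ of type $i$ we have $|\eta_n-\eta|^2\le\Delta\int_I\dot\eta^2dt$. So $\eta_n$ differs from the usual interpolation of $\eta$ by a path of energy at most $4\alpha_n$. It follows that $\eta_n\to\eta$ uniformly and $\cle_T(\eta_n)\to\cle_T(\eta)$.

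\emph{Replacing the sensor.} For a path $x$, let $g(x)$ equal $h(\eta)$ on $T^0_n$. On each block in $T^i_n$, let it be $0$ during the first $\veps^2$ units of time and $h^i(x-a_i)$ afterwards. By dominated convergence,
\[
\int_{\{\eta\notin\{a_1,\dots,a_q\}\}}\ \sup_{|a-\eta(t)|<\rho}\|h(a)-h(\eta(t))\|^2dt\to0\qquad\text{as }\rho\to0.
\]
For large $n$ and small $\rho$, a path in $\BB(\eta,\rho)$ is close to $a_i$ on $T^i_n$. Almost every path spends zero time at $a_i$, and the time removed from the blocks is at most $2\veps$. Thus, given $\vartheta\in(0,1]$, there are $n_0,\rho_0$ such that, for $n\ge n_0$, $\rho\le\rho_0$ and small $\veps$,
\[
\|h(x)-g(x)\|_2\le\vartheta\|h\|_\infty\sqrt T\qquad\text{for }\mu^\veps_0\text{-a.e. }x\in\BB(\eta,\rho).
\]
Choose $\vartheta$ with $\delta/\vartheta\ge R+6T\|h\|^2_\infty$, and apply \eqref{eq:stab} with $A^2=T\|h\|_\infty^2/\veps^2$. Outside a set of measure $2e^{-R/\veps^2}$, replacing $h(x)$ by $g(x)$ changes $\veps^2\log\Gamma(\BB(\eta,\rho))$ by at most $\delta$. The new quantity is
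\[
D+\veps^2\log\int_{\BB(\eta,\rho)}\Pi\,d\mu^\veps_0,\qquad D\doteq\int_{T_n^0}\Big(\langle h(\eta),d\zeta\rangle-\frac12\|h(\eta)\|^2dt\Big).
\]
Here $\Pi(x)$ is a product over $i\ge1$ and over the blocks $j$ in $T^i_n$. Each factor is the exponential in the definition of $\tilde\clz^i_{N,j}$, evaluated at the Brownian path $w(s)=\veps^{-2}(x(\veps^2(jN+s))-a_i)$. The product of the corresponding $\tilde\clz^i_{N,j}$ is $e^{D'/\veps^2}$, where $D'\doteq\sum_{i\ge1}\int_{T^i_n}dF^\veps_i$. By dominated convergence and Lemma \ref{lem:int}, for all large $n$ the event $\{|D+D'-\lambda(\eta,o)|>\delta\}$ is negligible near $O^\veps=o$.

\emph{Upper bound.} Relax the constraint $x\in\BB(\eta,\rho)$ to $|x[I]-\eta[I]|\le2\rho$ for the free cells $I$. The Markov property and Lemma \ref{lem:sign} give
\[
\int_{\BB(\eta,\rho)}\Pi\,d\mu_0^\veps\le(C_0N^2)^{n_\veps}e^{D'/\veps^2}\prod_{I\text{ free}}\PP\big(|\veps W(\Delta)-\eta[I]|\le2\rho\big).
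\]
Take $n$ large and then $\rho$ small. By \eqref{eq:poly} and \eqref{eq:free}, the right side is at most $e^{(D'-\cle_T(\eta)+\delta)/\veps^2}$.

\emph{Lower bound.} With $\rho$ now fixed, take a possibly larger $n$ such that $\|\eta_n-\eta\|_*<\rho/2$ and $\cle_T(\eta_n)<\cle_T(\eta)+\delta$. Let $G$ be the set of paths that satisfy two conditions:
\begin{itemize}
\item they are within $\veps^2$ of $\eta_n$ at the endpoints of all cells and of all blocks in $\bigcup_{i\ge1}T^i_n$;
\item they are within $\rho/2$ of $\eta_n$ on the free cells.
\end{itemize}
From any permitted starting point, the conditions on a free cell $I$ have probability at least $c\veps\exp\{-\eta_n[I]^2/(2\Delta\veps^2)\}$. Indeed, the endpoint condition has at least this probability, and the bridge then stays within $\rho/2$ of $\eta_n$ with probability tending to one. The Markov property, Lemma \ref{lem:sign} and \eqref{eq:poly} give
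\begin{equation}\label{eq:lowG}
\int_G\Pi\,d\mu_0^\veps\ge e^{(D'-\cle_T(\eta)-2\delta)/\veps^2}.
\end{equation}
A path in $G\setminus\BB(\eta,\rho)$ moves by at least $\rho/4$ within one block. This set therefore has $\mu_0^\veps$-measure at most $e^{-2c/\veps^3}$. Since $\Pi(x)$ has $\clw$-mean one, its contribution to \eqref{eq:lowG} is at most $e^{-c/\veps^3}$ outside a set of $\clw$-measure $e^{-c/\veps^3}$. As $D'$ is bounded on $\{\|O^\veps-o\|_*<1\}$, this is less than half the right side of \eqref{eq:lowG}. Choosing $r$ small for both values of $n$ completes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:jump}}
Write $\Upsilon^\veps[\phi]\doteq-\veps^2\log\int e^{-\phi/\veps^2}d\Gamma$. For $o\in\clh$, $\phi\in C_b(\clc_1)$ and $\delta>0$, we claim that under $\clw$
\begin{equation}\label{eq:expcont}
\{|\Upsilon^\veps[\phi]-\nn^o[\phi]|>\delta\}\text{ is negligible near }O^\veps=o.
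\end{equation}
The number $\nn^o[\phi]$ is finite because $\lambda(\cdot,o)$ is bounded. The lower bound on the integral follows from Lemma \ref{lem:tube} at a near minimizer $\eta$. For the upper bound, note that $\Gamma(A)$ has $\clw$-mean $\mu^\veps(A)$. By Markov's inequality we may discard, at any prescribed exponential order, the complement of a compact set and a small ball around any path with $J=\infty$. Cover the compact set by finitely many such balls and balls from Lemma \ref{lem:tube}, and add the estimates. This proves \eqref{eq:expcont}.

By Lemmas \ref{lem:transfer} and \ref{lem:O}, the pair $(\Upsilon^\veps[\phi],\Upsilon^\veps[0])$ satisfies an LDP under $\clw$ with rate function
\[
I_2(a,a')=\inf\{\clk(o):\nn^o[\phi]=a,\ \nn^o[0]=a'\}.
\]
The law of $Y^\veps$ has density $e^{-\Upsilon^\veps[0]/\veps^2}$ with respect to $\clw$. By \eqref{eq:mom} this density has second moment at most $e^{C/\veps^2}$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} therefore gives the Laplace principle for the pair under $\PP$, with the function $I_2(a,a')+a'$. The moment bound also implies $I_2+2a'\ge-C$. Thus $I_2+a'\ge(I_2-C)/2$, so $I_2+a'$ is a rate function and the LDP holds. Contracting by $(a,a')\mapsto a-a'$ gives \eqref{eq:ratejump}.

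For general sensors we use the following fact \cite[Theorem 4.2.16(a) and Lemma 1.2.18]{DZ}. An exponentially tight family $\{U^\veps\}$ in $\RR^p$ satisfies an LDP if there are families $\{U_j^\veps\}$, each satisfying an LDP, such that
\[
\lim_{j\to\infty}\limsup_{\veps\to0}\veps^2\log\PP(\|U^\veps-U^\veps_j\|>\delta)=-\infty\qquad\text{for all }\delta>0.
\]
A compactly supported $h$ with one-sided limits is a uniform limit of step functions. Under $\clw$, the corresponding pairs approximate $(\Upsilon^\veps[\phi],\Upsilon^\veps[0])$ in this sense, by \eqref{eq:stab}. The latter pair is exponentially tight by \eqref{eq:mom}. So it satisfies an LDP under $\clw$, and we pass to $\PP$ as above.

Finally, let $h$ be any sensor as in Assumption \ref{as:jump}, and compare it under $\PP$ with $h1_{[-j,j]}$. On $A\doteq\{\|X^\veps\|_*\le j\}$ the two observations coincide. So do the two filters conditioned on $A$, since both are the conditional law of the signal given the observation under $\PP(\cdot\mid A)$. The mass that either filter gives to $A^c$ has mean $\PP(A^c)$. By Markov's inequality, the two versions of $V^\veps[\phi]$ differ by $O(\veps^2)$ outside an event of probability at most $3e^{(2\|\phi\|_\infty+1)/\veps^2}\PP(A^c)$. The signal is exponentially tight and $V^\veps[\phi]$ is bounded, so the same fact applies.\hfill\qed

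\section{Proof of Theorem \ref{thm:fail}}\label{sec:fail}
Fix a smooth $\chi:\RR\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. For $\omega$ in the Fr\'echet space $\mathcal X\doteq C^\infty(\RR\setminus\{0\})$ put
\[
h_\omega(x)\doteq\chi(x)(\cos\omega(x),\sin\omega(x)),\quad x\ne0,\qquad h_\omega(0)\doteq(1,0).
\]
Let $\mathcal X_0$ consist of the $\omega$ that vanish near $0$, and $\mathcal X_1$ of those that equal $\pi1_{(-\infty,0)}$ near $0$. Both sets are dense in $\mathcal X$. The sensor is continuous for $\omega\in\mathcal X_0$. For $\omega\in\mathcal X_1$ it is right continuous, with one jump, from $(-1,0)$ to $(1,0)$.

\subsection{Proof of part (a)}
Let $\mathsf f=\mathsf f_1$ be the constant of Lemma \ref{lem:Lambda} for this jump. We first check that
\begin{equation}\label{eq:loc}
-\tfrac12<\mathsf f\le0.
\end{equation}
The upper bound is Jensen's inequality. For the lower bound take $N=nK$ in the proof of Lemma \ref{lem:Lambda}. By Jensen's inequality, $\log\clz^1_N-\log\hat\clz^1$ is at least the average of the deleted part of the exponent under the Gibbs measure defined by $\hat\clz^1$. That measure is independent of the deleted noise, so the average has mean $-n/2$. Restricting to paths whose sign on $[1,K]$ is that of $\beta_1(K)-\beta_1(1)$ gives
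\[
\tilde\clz^1_K\ge cK^{-1/2}\exp\{|\beta_1(K)-\beta_1(1)|-(K-1)/2\}.
\]
By \eqref{eq:blocks}, $\mathsf f\ge-\frac12+K^{-1}\big(\sqrt{2(K-1)/\pi}-C\log K\big)$. Taking $K$ large proves \eqref{eq:loc}.

Put $L(\eta)\doteq J(\eta)+\frac12\|\chi(\eta)\|_2^2$. With $|\cdot|$ denoting Lebesgue measure, let
\[
z_0\doteq\inf_\eta[\phi(\eta)+L(\eta)],\qquad z_1\doteq\inf_\eta\big[\phi(\eta)+L(\eta)-(\mathsf f+\tfrac12)|\{\eta=0\}|\big].
\]
Let $\eta_0$ move linearly from $2$ to $0$ on $[0,T/2]$ and then stay at $0$. Take $\phi(\eta)=K(1\wedge\|\eta-\eta_0\|_*)$. Since $L$ is nonnegative and lower semicontinuous, $z_0\to L(\eta_0)$ as $K\to\infty$. On the other hand, $z_1\le L(\eta_0)-(\mathsf f+\frac12)T/2$. Fix $K$ so large that $\delta\doteq(z_0-z_1)/3>0$.

Let $\omega\in\mathcal X_1$. Then $\nn^{o^*}[\phi]=z_1$, and $\nn^{o^*}[0]=0$ because $\mathsf f\le0$. By \eqref{eq:expcont} and Lemma \ref{lem:O}, $\Upsilon^\veps[\phi]-\Upsilon^\veps[0]\to z_1$ in $\clw$-probability. Since $Y^\veps=\veps B$ on $\{\|\veps W\|_*<1\}$, we conclude that
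\begin{equation}\label{eq:z1}
V^\veps[\phi]\to z_1\quad\text{in }\PP\text{-probability, for }\omega\in\mathcal X_1.
\end{equation}

Now let $\omega\in\mathcal X$ be arbitrary, and fix $c_0>0$ with $4Tc_0\le1$ and $4\sqrt{Tc_0}<\delta$. If $\mm^y[0]<2c_0$, some $\eta$ satisfies $J(\eta)+\frac12\|\dot y-h_\omega(\eta)\|_2^2<2c_0$. Then $\|\eta-2\|_*<1$, so $h_\omega(\eta)=0$ and $\|\dot y\|_2<2\sqrt{c_0}$. Expanding the square in \eqref{eq:Iphi}, and using $\|h_\omega\|=\chi$ and $\inf L=0$, we get
\[
|\mm^y[\phi]-\mm^y[0]-z_0|\le2\sqrt T\|\dot y\|_2<\delta.
\]
Therefore, for every $\omega$,
\begin{equation}\label{eq:gap}
I^\phi(z)\ge2c_0\quad\text{whenever }|z-z_1|\le2\delta.
\end{equation}
Part (a) follows from \eqref{eq:z1} and \eqref{eq:gap}.\hfill\qed

\subsection{Proof of part (b)}
Fix $\veps$ and let $\omega_j\to\omega$ in $\mathcal X$. Almost every signal path $x$ spends zero time at $0$, so $h_{\omega_j}(x)\to h_\omega(x)$ in $L^2$. The likelihoods therefore converge in $\mu^\veps\otimes\clw$-probability. They have mean one, so they also converge in $L^1$. Hence the law of $V^\veps[\phi]$ under $\PP$ depends weakly continuously on $\omega$. It follows that the sets
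\begin{align*}
G_j&\doteq\{\omega:\ \PP(|V^\veps[\phi]-z_1|<\delta)>\tfrac12\text{ for some }\veps<1/j\},\\
G'_j&\doteq\{\omega:\ \PP(|V^\veps[\phi]-z_1|\le2\delta)<e^{-c_0/\veps^2}\text{ for some }\veps<1/j\}
\end{align*}
are open. We have $G_j\supset\mathcal X_1$ by \eqref{eq:z1}, and $G_j'\supset\mathcal X_0$ by Corollary \ref{cor:general} and \eqref{eq:gap}. By Baire's theorem, some $\omega$ belongs to all of these sets.

Suppose that for this $\omega$ an LDP holds with a rate function $I$. The upper bound gives $\inf_{|z-z_1|\le\delta}I(z)=0$, while the lower bound gives $\inf_{|z-z_1|<2\delta}I(z)\ge c_0$. This is a contradiction.\hfill\qed

\begin{thebibliography}{99}
\bibitem{Aze} R. Azencott. Grandes d\'eviations et applications. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII}, Lecture Notes in Math. 774, Springer, 1980.
\bibitem{BC} G. Ben Arous and F. Castell. Flow decomposition and large deviations. \emph{J. Funct. Anal.}, 140:23--67, 1996.
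\bibitem{BdH} E. Bolthausen and F. den Hollander. Localization transition for a polymer near an interface. \emph{Ann. Probab.}, 25:1334--1366, 1997.
\bibitem{CG} F. Caravenna and G. Giacomin. The weak coupling limit of disordered copolymer models. \emph{Ann. Probab.}, 38:2322--2378, 2010.
\bibitem{CMMZ} L.-P. Chaintron, L. Mertz, P. Moireau and H. Zidani. Constrained non-linear estimation and links with stochastic filtering. arXiv:2502.01200, 2025.
\bibitem{CF} A. Chiarini and M. Fischer. On large deviations for small noise It\^o processes. \emph{Adv. in Appl. Probab.}, 46:1126--1147, 2014.
\bibitem{CDFO} D. Crisan, J. Diehl, P. K. Friz and H. Oberhauser. Robust filtering: correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.}, 23:2139--2160, 2013.
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.
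\bibitem{Doss} H. Doss. Un nouveau principe de grandes d\'eviations en th\'eorie du filtrage non lin\'eaire. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 27:407--423, 1991.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.
\bibitem{Gar1} J. Garcia. An extension of the contraction principle. \emph{J. Theoret. Probab.}, 17:403--434, 2004.
\bibitem{Gar2} J. Garcia. A large deviation principle for stochastic integrals. \emph{J. Theoret. Probab.}, 21:476--501, 2008.
\bibitem{Heu} A. J. Heunis. Non-linear filtering of rare events with large signal-to-noise ratio. \emph{J. Appl. Probab.}, 24:929--948, 1987.
\bibitem{Hij} O. Hijab. Asymptotic Bayesian estimation of a first order equation with small diffusion. \emph{Ann. Probab.}, 12:890--902, 1984.
\bibitem{JB} M. R. James and J. S. Baras. Nonlinear filtering and large deviations: a PDE-control theoretic approach. \emph{Stochastics}, 23:391--412, 1988.
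\bibitem{Mor} R. E. Mortensen. Maximum-likelihood recursive nonlinear filtering. \emph{J. Optim. Theory Appl.}, 2:386--394, 1968.
\bibitem{PZ} E. Pardoux and O. Zeitouni. Quenched large deviations for one dimensional nonlinear filtering. \emph{SIAM J. Control Optim.}, 43:1272--1297, 2005.
\bibitem{RBA} A. S. Reddy, A. Budhiraja and A. Apte. Some large deviation asymptotics in small noise filtering problems. \emph{SIAM J. Control Optim.}, 60:385--409, 2022. arXiv:2106.05512.
\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{Sin} Ya. G. Sinai. A random walk with a random potential. \emph{Theory Probab. Appl.}, 38:382--385, 1993.
\bibitem{Ver} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR-Sb.}, 39:387--403, 1981.
\bibitem{vZ} W. van Zuijlen. Large deviations of continuous regular conditional probabilities. arXiv:1605.05192, 2016.
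\end{thebibliography}
\end{document}
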